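\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Mat}{Mat}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title{An elementary proof of the metric Hartogs theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gaussier and Zimmer showed that a locally symmetric Hermitian metric, given outside a compact subset of a Stein manifold and complete at infinity, extends to the whole manifold. We derive their theorem from the ordinary Hartogs theorem and the maximum principle. The proof uses no model space, developing map, or envelope of holomorphy.
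\end{abstract}

\maketitle

\section{Introduction}

By Hartogs' theorem, holomorphic functions on a Stein manifold of dimension at least two extend across any compact set whose complement is connected. Gaussier and Zimmer~\cite{GZ} found that locally symmetric Hermitian metrics behave in the same way. The purpose of this paper is to give a short and elementary proof of their result.

The statement involves two definitions, both taken from~\cite{GZ}. A Hermitian metric is \emph{locally symmetric} if the geodesic reflection at each point is a holomorphic isometry near that point. A metric defined outside a compact subset of $X$ is \emph{complete at infinity} if, outside some larger compact set, it agrees with a complete metric on $X$.

\begin{theorem}[Gaussier--Zimmer]\label{thm:main}
Let $X$ be a Stein manifold of complex dimension at least two, and let $K \subset X$ be a compact set with connected complement. Then every locally symmetric Hermitian metric $g_0$ on $X \setminus K$ which is complete at infinity is the restriction of a complete locally symmetric Hermitian metric $g$ on $X$.
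\end{theorem}

It is essential that the reflections be holomorphic. The Hermitian metric $\norm{z}^{-2}\norm{dz}^2$ on $\{\norm{z}>1\} \subset \Cb^n$ is isometric to half of the cylinder $\Rb \times \mathbb{S}^{2n-1}$. A complete extension with parallel curvature would make $\Cb^n$ isometric to the whole cylinder, which is not contractible.

The theorem was preceded by work of Greene~\cite{G} and Seshadri--Verma~\cite{SV} on simply connected K\"ahler manifolds of non-positive curvature whose holomorphic sectional curvature is a negative constant near infinity. Gong--Liu--Xu~\cite{GLX} extended metrics of constant holomorphic sectional curvature across compact subsets of the ball.

To our knowledge, the only earlier proof of the general statement is the one in~\cite{GZ}. It constructs a Hermitian symmetric space $M$ on which $g_0$ is modeled, rules out compact factors, and uses the Harish-Chandra embedding to see that $M$ is Stein. The developing map into $M$ is multivalued, so Hartogs' theorem does not apply to it. Following Nemirovski--Shafikov~\cite{NS}, it is extended by means of Kerner's theorem~\cite{Ke} on coverings of envelopes of holomorphy. Morse theory then shows that the resulting metric descends to $X$. Of these steps we retain only the Bonnet--Myers argument which rules out compact factors. It is reproved in Lemma~\ref{lem:ricci}.

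\subsection{Ideas in the proof}
We extend the inverse of the metric, which is locally a signed sum of squares of holomorphic Killing fields. The Poincar\'e disk shows the pattern. Its Killing fields $\xi_1 = \frac12(1-z^2)$, $\xi_2 = \frac{i}{2}(1+z^2)$, $\xi_3 = iz$ satisfy
\begin{align*}
\abs{\xi_1(z)}^2+\abs{\xi_2(z)}^2-\abs{\xi_3(z)}^2 &= \tfrac12 (1-\abs{z}^2)^2, \\
\xi_1(z)\xi_1(w)+\xi_2(z)\xi_2(w)-\xi_3(z)\xi_3(w) &= -\tfrac12 (z-w)^2 .
\end{align*}
The first line is a multiple of the inverse metric. The second, read as a tensor, is also invariant under holomorphic isometries, and it is \emph{holomorphic}. On $X \setminus K$ the individual Killing fields may have monodromy, but the analogue of the second line is a single-valued holomorphic kernel near the diagonal. Hartogs' theorem extends this kernel. The kernel determines the span of the Killing fields, so they extend too, and with them the inverse metric (Proposition~\ref{prop:extension}). Finally, the maximum principle shows that the extension is positive definite.

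Several ingredients are borrowed. The tensor behind the two formulas is the classical Casimir element, which we construct directly from \'E.~Cartan's transvections (see~\cite[Chapter IV]{H}). Treating local Killing fields as a local system goes back to Nomizu~\cite{No}. The extension of holomorphic geometric structures by encoding them as sections of vector bundles is a method used by McKay~\cite{M1,M2}. The last step is the usual argument with the continuity principle. What we believe to be new is Proposition~\ref{prop:extension} and its application to the inverse metric.

\section{Preliminaries}

The following conventions are in force throughout.
\begin{itemize}
\item $X$ and $K$ are as in Theorem~\ref{thm:main}, $n := \dim_{\Cb} X$, and $U := X \setminus K$. A Stein manifold of positive dimension has no compact component, so $U$ is non-empty and $X$ is connected.
\item We realize $X$ as a closed complex submanifold of $\Cb^m$ with $0 \in U$, and fix a holomorphic retraction $r$ from a neighborhood of $X$ onto $X$ (see~\cite[Chapters VII and VIII]{GR}).
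\item Tangent vectors to $X$ are columns in $\Cb^m$. So the complex structure $J$ is multiplication by $i$, and holomorphic vector fields are holomorphic maps into $\Cb^m$.
\item $\Mat$ is the space of complex $m \times m$ matrices. The transpose and conjugate transpose of $A$ are $A^t$ and $A^*$.
\end{itemize}

\subsection{Hartogs' theorem and kernels of finite rank}

We use Hartogs' theorem in the following classical form.

\begin{theorem}\label{thm:hartogs}
If $E \rightarrow X$ is a holomorphic vector bundle, then every holomorphic section of $E$ over $U$ extends to a holomorphic section over $X$.
\end{theorem}

For functions see~\cite{S}. The general case follows because a holomorphic vector bundle on a Stein manifold is a direct summand of a trivial one~\cite{F}.

By a \emph{kernel} on an open set $Y \subset X$ we mean a holomorphic map into $\Mat$, defined on a neighborhood of the diagonal in $Y \times Y$. Two kernels are identified if they agree near the diagonal.

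\begin{lemma}\label{lem:kernel}
Every kernel $c$ on $U$ extends to a kernel on $X$.
\end{lemma}

\begin{proof}
Near $U \times \{0\}$ in $U \times \Cb^m$, expand
$$
c\big(z, r(z+t)\big) = \sum_\alpha c_\alpha(z)\, t^\alpha .
$$
Each $c_\alpha$ is holomorphic on $U$, so it extends to $X$. Let $D \subset X$ be any relatively compact open set containing $K$. Since $\partial D$ is a compact subset of $U$, the Cauchy estimates give $C>0$ with $\norm{c_\alpha} \leq C^{\abs{\alpha}+1}$ on $\partial D$ for all $\alpha$. By the maximum principle the same bounds hold on $D$. Hence the series defines a holomorphic map $F(z,t)$ near $X \times \{0\}$, and $F(z,w-z)$ is the desired extension.
\end{proof}

The next result takes the place of Kerner's theorem.

\begin{proposition}\label{prop:extension}
Let $c$ be a kernel on $U$ and let $h : U \rightarrow \Mat$ be a map. Suppose that every point of $U$ has a connected neighborhood on which
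\begin{equation}\label{eqn:finite rank}
c(z,w) = \sum_{a=1}^s f_a(z)\varphi_a(w)^t \quad \text{and} \quad h(z) = \sum_{a=1}^s \lambda_a f_a(z) f_a(z)^*,
\end{equation}
where the $\lambda_a$ are constants, the $f_a$ and $\varphi_a$ are holomorphic maps into $\Cb^m$, and the $\varphi_a$ are linearly independent over $\Cb$. Then $h$ extends to a real analytic map $X \rightarrow \Mat$.
\end{proposition}

\begin{proof}
Extend $c$ to $X$ by Lemma~\ref{lem:kernel}. Call a non-empty connected open set $\Oc \subset X$ \emph{small} if $c$ is defined on $\Oc \times \Oc$. For such a set, let $V(\Oc)$ be the space of holomorphic maps $\Oc \rightarrow \Cb^m$ spanned by the columns of $c(\cdot,w)$ with $w \in \Oc$. Where Equation~\eqref{eqn:finite rank} holds, the independence of the $\varphi_a$ shows that $V(\Oc)$ is the span of $f_1, \dots, f_s$.

We claim that if $\Oc' \subset \Oc$ are small and one of $V(\Oc)$, $V(\Oc')$ is finite dimensional, then restriction maps $V(\Oc)$ isomorphically onto $V(\Oc')$. Let $W \subset V(\Oc)$ be spanned by the columns of $c(\cdot,w)$ with $w \in \Oc'$. Restriction is injective and maps $W$ onto $V(\Oc')$, so $\dim W < \infty$. Suppose that the $j$th column of some $c(\cdot,w_0)$ is not in $W$. Then there is a finite linear combination $\Lambda$ of point evaluations which vanishes on $W$ but not on this column. Applying $\Lambda$ to the $j$th column of $c(\cdot,w)$ gives a holomorphic function of $w \in \Oc$ which vanishes on $\Oc'$ but not at $w_0$. This is impossible, so $W = V(\Oc)$ and the claim follows. Since $X$ is connected, the claim implies that every $V(\Oc)$ is finite dimensional.

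Now let $E(\Oc)$ be the complex span of the maps $f_1 f_2^*$, where $f_1,f_2$ range over $V(\Oc)$. These maps are real analytic, so the restrictions $E(\Oc) \rightarrow E(\Oc')$ are also isomorphisms. Thus the space $E_z$ of germs at $z$ of elements of $E(\Oc)$ is the same for every small $\Oc$ containing $z$. The spaces $E_z$ form a vector bundle $E \rightarrow X$, trivialized over $\Oc$ by any basis $b_1, \dots, b_k$ of $E(\Oc)$. The transition matrices are locally constant, so $E$ is a holomorphic bundle.

By Equation~\eqref{eqn:finite rank}, the germs of $h$ form a locally constant section of $E$ over $U$. Theorem~\ref{thm:hartogs} extends it to a holomorphic section over $X$. Evaluating the germ in $E_z$ at the point $z$ turns this section into a map $X \rightarrow \Mat$ which extends $h$. Locally this map is $\sum_j a_j(z) b_j(z)$ with the $a_j$ holomorphic, so it is real analytic.
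\end{proof}

\subsection{Transvections}\label{subsec:transvections}

A Hermitian metric is locally symmetric if and only if $\nabla J = 0$ and $\nabla R = 0$, where $R$ is the curvature tensor. In that case the geodesic reflection $s_p$ is a holomorphic isometry of every normal ball centered at $p$. Indeed, a reflection which preserves these two tensors of odd order forces them to vanish at its center, and the rest is Cartan's local isometry theorem~\cite[Chapter 1]{CE}.

Let $g_0$ be such a metric on $U$. Call a ball $\Oc = B(p,\delta) \subset U$ \emph{good} if $B(w,4\delta)$ is normal for all $w \in \Oc$ and the minimizing geodesic between any two points of $\Oc$ stays in $\Oc$. Good balls cover $U$. For $w$ in a good ball $\Oc$ and $v \in T_w U$, set
$$
\tau_{w,v} := \left.\frac{d}{dt}\right|_{t=0} s_{\exp_w(tv/2)} \circ s_w .
$$
This is a holomorphic Killing field on $\Oc$ with $\tau_{w,v}(w) = v$. Conjugation by $s_w$ inverts the maps being differentiated, so $(s_w)_*\tau_{w,v} = -\tau_{w,v}$. Hence $\nabla \tau_{w,v}$ vanishes at $w$.

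Let $\gamma : [0,1] \rightarrow \Oc$ be the minimizing geodesic from $w$ to $z$, and identify the tangent spaces along $\gamma$ by parallel transport. Then $A := R(\cdot,\gamma')\gamma'$ is a constant symmetric operator, and $\tau_{w,v}$ satisfies the Jacobi equation $Y''+AY=0$ along $\gamma$. So
\begin{equation}\label{eqn:cos}
\tau_{w,v}(z) = \sum_{k \geq 0} \frac{(-A)^k}{(2k)!}\, v .
\end{equation}
Reversing $\gamma$ does not change $A$. Therefore
\begin{equation}\label{eqn:symmetry}
g_0\big(\tau_{w,v}(z), u\big) = g_0\big(v, \tau_{z,u}(w)\big) \quad \text{for all } u \in T_z U \text{ and } v \in T_w U.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}

Fix $g_0$ as in the theorem. Let $N \subset TU$ consist of the vectors $v$ with $R(\cdot,\cdot)v=0$. Both $N$ and $N^\bot$ are parallel $J$-invariant subbundles, and the connection on $N$ is flat. The operator $A$ in Equation~\eqref{eqn:cos} is symmetric and vanishes on $N$, so $\tau_{w,v}$ is a section of $N^\bot$ whenever $v \in N_w^\bot$.

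For $z,w$ in a good ball, define $\Phi(z,w) \in N_z^\bot \otimes_{\Rb} N_w^\bot$ by
$$
\Phi(z,w) := \sum_j \tau_{w,v_j}(z) \otimes v_j,
$$
where $(v_j)$ is any real orthonormal basis of $N_w^\bot$. By Equation~\eqref{eqn:cos}, this does not depend on the ball.

\begin{lemma}\label{lem:casimir}
On each good ball $\Oc$ there are holomorphic vector fields $\xi_1, \dots, \xi_s$, linearly independent over $\Cb$, and signs $\epsilon_a = \pm 1$ such that
$$
\Phi(z,w) = \sum_{a=1}^s \epsilon_a\, \xi_a(z) \otimes \xi_a(w).
$$
\end{lemma}

\begin{proof}
Let $S$ be the real span of the fields $\tau_{w,v}$ with $w \in \Oc$ and $v \in N_w^\bot$. It consists of Killing fields, so it is finite dimensional. Contracting $\Phi$ with a vector at $w$ gives an element of $S$ in the variable $z$. By Equation~\eqref{eqn:symmetry}, $\Phi$ is symmetric, so the same holds with the variables exchanged. Hence $\Phi$ is a symmetric element of $S \otimes_{\Rb} S$. Diagonalizing it gives the formula, with $\xi_a \in S$ linearly independent over $\Rb$.

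To obtain independence over $\Cb$, it suffices to show that $S \cap JS = 0$. Suppose that $\xi$ and $J\xi$ both lie in $S$. The operator $\nabla \xi$ is skew and commutes with $J$, because $\xi$ is Killing and holomorphic. So $\nabla(J\xi) = J\nabla \xi$ is symmetric. It is also skew, because $J\xi$ is Killing. Thus $\xi$ is parallel, and hence a section of $N$. As $\xi$ is also a section of $N^\bot$, it vanishes.
\end{proof}

We encode the inverse of $g_0$ by the map
$$
h : U \rightarrow \Mat, \qquad h(z) := \sum_{j=1}^n e_j e_j^*,
$$
where $e_1, \dots, e_n$ is any $g_0$-unitary basis of $T_z U$.

\begin{lemma}\label{lem:h extends}
The map $h$ extends to a real analytic map $X \rightarrow \Mat$.
\end{lemma}

\begin{proof}
Write $h = h_0+h_1$, where $h_0$ and $h_1$ are the corresponding sums over unitary bases of $N_z$ and $N_z^\bot$. We apply Proposition~\ref{prop:extension} to each term.

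On a good ball, $N$ has a parallel unitary frame $(\theta_j)$. Let $(\theta^j)$ be the dual $(1,0)$-forms which vanish on $N^\bot$. These fields and forms are parallel, hence holomorphic. View $\theta^j_w \circ dr_w : \Cb^m \rightarrow \Cb$ as a row vector and set
$$
c_0(z,w) := \sum_j \theta_j(z)\, \big(\theta^j_w \circ dr_w\big).
$$
This matrix is $dr_w$, followed by orthogonal projection to $N_w$, followed by parallel transport along the minimizing geodesic to $z$. So $c_0$ is a well defined kernel on $U$. The rows $\theta^j \circ dr$ are linearly independent and $h_0 = \sum_j \theta_j\theta_j^*$. Hence $h_0$ extends.

Next apply the $\Rb$-bilinear maps $(u,v) \mapsto uv^t$ and $(u,v) \mapsto uv^*$ to $\Phi$. The first gives a well defined kernel $c_1$ on $U$. The second sends $\Phi(z,z)$ to $2h_1(z)$, as one sees by using a real orthonormal basis of the form $(e_j, Je_j)$. So on a good ball, Lemma~\ref{lem:casimir} gives
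$$
c_1(z,w) = \sum_a \epsilon_a\, \xi_a(z)\xi_a(w)^t \quad \text{and} \quad h_1(z) = \frac12 \sum_a \epsilon_a\, \xi_a(z)\xi_a(z)^*,
$$
with the $\xi_a$ linearly independent over $\Cb$. Hence $h_1$ extends.
\end{proof}

The identities $h = h^*$ and $dr \cdot h = h$ hold on $U$, and so by analyticity on $X$. Thus in any holomorphic chart we can write $h = PHP^*$, where $P$ is the Jacobian matrix of the inclusion $X \hookrightarrow \Cb^m$ and $H$ is a uniquely determined real analytic Hermitian $n \times n$ matrix. At points of $U$, the matrix of $g_0$ is $H^{-1}$.

Consider the open subset of $X$ where $H$ is positive definite, and let $\Omega$ be its component containing $U$. On $\Omega$ the matrices $H^{-1}$ define a real analytic Hermitian metric $g$ which extends $g_0$. The equations $\nabla J=0$ and $\nabla R=0$ persist by analyticity, so $g$ is locally symmetric. It remains to prove that $\Omega = X$. For this we need the sign of the Ricci curvature, which comes from the argument used against compact factors in~\cite{GZ}.

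\begin{lemma}\label{lem:ricci}
The Ricci curvature of $g$ is non-positive.
\end{lemma}

\begin{proof}
The Ricci tensor is parallel, so its eigenvalues are constant on $\Omega$. Suppose that one of them is $\lambda > 0$. Over $U$, its eigenspaces form a parallel $J$-invariant distribution of real rank $d \geq 2$. The leaves are totally geodesic immersed complex submanifolds with Ricci curvature $\lambda$. Set $\ell := \pi\sqrt{(d-1)/\lambda}$. Since $g_0$ is complete at infinity and $X$ is non-compact, there is a point $p \in U$ from which all unit speed $g_0$-geodesics are defined up to time $\ell+1$. Let $L$ be the leaf through $p$.

By the local form of the Hopf--Rinow theorem~\cite[Section 2.1]{Kl}, each point of $L$ at intrinsic distance less than $\ell+1$ from $p$ is joined to $p$ by a minimizing geodesic of $L$. By the Bonnet--Myers estimate~\cite[Chapter 1]{CE}, such a geodesic has length at most $\ell$. Since $L$ is connected, it follows that $L$ is the image under $\exp_p$ of the closed ball of radius $\ell$ in $T_pL$. So $L$ is compact. Then the coordinate functions of $\Cb^m$ are constant on $L$, which contradicts $d \geq 2$.
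\end{proof}

\begin{lemma}\label{lem:positive}
$\Omega = X$.
\end{lemma}

\begin{proof}
Otherwise $X \setminus \Omega$ is a non-empty compact subset of $K$. Let $p$ be a point of this set with maximal Euclidean norm, and set $\psi(z) := p^*(z-p)$. Since
$$
\norm{z}^2 = \norm{p}^2 + 2\operatorname{Re}\psi(z) + \norm{z-p}^2,
$$
every $z \in X \setminus \{p\}$ with $\operatorname{Re}\psi(z) \geq 0$ lies in $\Omega$. Further, $\psi(p) = 0 \neq \psi(0)$, so $\psi$ is a non-constant holomorphic function on $X$ and hence an open map. Thus there are points $q_k \rightarrow p$ in $X$ with $\operatorname{Re}\psi(q_k) > 0$.

Fix a chart at $p$ and a closed coordinate ball $B$ centered at $p$. We may assume that every $q_k$ lies in its interior. The Ricci form of $g$ is $i\partial\bar\partial \log\det H$, so by Lemma~\ref{lem:ricci} the function $\rho := -\log \det H$ is plurisubharmonic on the part of $\Omega$ in the chart. The set $\partial B \cap \{\operatorname{Re}\psi \geq 0\}$ is a compact subset of $\Omega$, so $\rho \leq C$ there for some constant $C$.

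The analytic set $\{\psi = \psi(q_k)\}$ is contained in $\Omega$ and has pure dimension $n-1 \geq 1$. The maximum principle for plurisubharmonic functions on analytic sets~\cite{C}, applied to its intersection with $B$, gives $\rho(q_k) \leq C$. So $H(p)$ is a limit of positive definite matrices with determinant at least $e^{-C}$, and is therefore positive definite. Then $H$ is positive definite on a connected neighborhood of $p$, and this neighborhood meets $\Omega$. Hence $p \in \Omega$, a contradiction.
\end{proof}

Thus $g$ is a locally symmetric Hermitian metric on all of $X$ which restricts to $g_0$ on $U$. Outside a compact set it agrees with a complete metric, so it is complete. This proves Theorem~\ref{thm:main}. \qed

\begin{remark}
Completeness at infinity was used only in Lemma~\ref{lem:ricci} and to see that $g$ is complete. So the same proof extends any locally symmetric Hermitian metric on $X \setminus K$ with non-positive Ricci curvature, whatever its behavior at infinity.
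\end{remark}

\end{document}
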